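\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,tikz,times,enumerate}

\def\numP{\mathrm{\#P}}
\def\Polygons{\textsc{\#Polygons}}
\def\XC{\textsc{\#PlanarX3C}}
\def\Layout{\textsc{\#LayoutTrees}}
\def\Fp{\mathbb{F}_p}
\def\bn{\mathbf{n}}
\def\bx{\mathbf{x}}
\def\bc{\mathbf{c}}
\def\btau{\boldsymbol{\tau}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title[Counting Polygonizations]{The Complexity of Counting Simple Polygonizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonization of a finite set of points in the plane is a simple polygon whose vertices are exactly those points. Problem~16 of The Open Problems Project asks whether polygonizations can be counted in polynomial time. We show that counting them is $\numP$-complete, even when no three of the points are collinear. The main obstacle is that a point set offers no direct way to prescribe an edge. We overcome it in a way that resembles a technique of Goldberg and Jerrum, who pinned the vertices of a tree homomorphism using gadgets whose exponential growth rate is uniquely maximised by the desired colours. Our gadgets are groups of points on a parabola, and their growth rate is uniquely maximised when all of the desired edges are present. Unlike in the homomorphism setting, the desired configurations need not dominate the count. We separate them from the rest by showing that, modulo a prime slightly larger than the size of each group, the count is an exponential polynomial.
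\end{abstract}

\section{Introduction}

A \emph{polygonization} of a finite set~$P$ of points in the plane is a cycle through all the points of~$P$ whose edges, drawn as straight segments, meet only at shared endpoints. Two polygonizations are the same if they have the same edges. We write $Z(P)$ for the number of polygonizations of~$P$, and we say that $P$ is in \emph{general position} if no three of its points are collinear. This paper is about the following problem.
\begin{description}
\item[Problem] $\Polygons$.
\item[Instance] A set $P$ of points with rational coordinates, in general position.
\item[Output] $Z(P)$.
\end{description}
Every instance with at least three points has a polygonization, and one is easy to find, so the decision problem says nothing about the difficulty of counting. Whether $Z(P)$ can be computed in polynomial time is a long-standing question in computational geometry, recorded as Problem~16 of The Open Problems Project~\cite{TOPP}. We show (Theorem~\ref{thm:main}) that $\Polygons$ is $\numP$-complete. So the answer is no, unless every function in $\numP$ can be computed in polynomial time.

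A small example shows the effect on which the proof is based. Put $n$ points on a very flat parabola $y=\varepsilon x^2$, and suppose that a polygon visits them consecutively. If it arrives from above and leaves upwards, then it has to traverse them in their order along the parabola. If it arrives from below and leaves downwards, then it can follow any of the $n2^{n-3}$ non-crossing paths through them. The number of choices therefore grows at rate~$1$ or at rate~$2$, depending on what the rest of the polygon does.

Goldberg and Jerrum~\cite{GJ} exploited differences of this kind to prove that it is hard to approximately count the homomorphisms to a certain tree. They began with a weighted problem, in which vertices can be pinned to chosen colours. They then replaced each pin by $r$~pendant paths. The number of ways to colour these paths is exponential in~$r$, and the base of the exponential is uniquely maximised by the desired colour. The ``typical'' homomorphisms, which achieve the largest base everywhere, are the ones that respect the pins.

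We use a similar effect to prescribe edges. Suppose that a segment~$e$ crosses the parabola. We put many points on the parabola close to the crossing, and we transfer $t$ of them from one side of~$e$ to the other. The number of polygonizations that avoid~$e$ does not change. A polygonization that uses~$e$, on the other hand, treats the two sides separately, and the number of choices can be multiplied by about~$2^t$. If there are $N$ such segments, then the rate $2^{Nt}$ can be achieved only when all of them are present.

There is a difficulty which does not arise for homomorphisms. The groups of points can all see each other, and their interaction produces a large number of unwanted polygonizations. We cannot treat these as an error term. Nor can we remove them by ordinary interpolation, since their number involves sums of binomial coefficients in the sizes of the groups. The way out is to work modulo a prime~$p$ and to make every group slightly smaller than~$p$. The binomial coefficient $\binom{a+b}{a}$, for instance, is divisible by~$p$ when $a$ and~$b$ are both just below~$p$. More generally, we show (Lemmas~\ref{lem:gf} and~\ref{lem:modp}) that the whole count becomes a sum of terms $2^{jt}Q_j(t)$, where each $Q_j$ is a polynomial. The term with the largest rate can then be extracted exactly.

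Section~\ref{sec:layout} introduces the combinatorial problem from which we reduce, and Section~\ref{sec:typical} encodes it in the typical polygonizations of a point set. Section~\ref{sec:rates} deals with the remaining polygonizations, and Section~\ref{sec:main} completes the proof. Our reduction is a Turing reduction and it depends on exact cancellation. It does not determine the complexity of approximating $Z(P)$, or of sampling a polygonization at random.

\subsection{Previous Work}

Much of the work on polygonizations concerns how many there can be. Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} proved that the maximum over sets of $n$~points is only exponential in~$n$. Garc\'{\i}a, Noy and Tejel~\cite{GNT} showed that it is $\Omega(4.64^n)$, and Sharir, Sheffer and Welzl~\cite{SSW} showed that it is $O(54.55^n)$.

On the algorithmic side, Wettstein~\cite{Wettstein} gave an exponential-time counting algorithm, and the method of Marx and Miltzow~\cite{MM} takes time $n^{O(\sqrt n)}$. Alvarez, Bringmann, Curticapean and Ray~\cite{ABCR} showed that time $n^{O(k)}$ suffices for sets with $k$~convex layers. Eppstein~\cite{EppList} showed how to list the polygonizations in time polynomial in their number. Random generation has been studied by Auer and Held~\cite{AH} and by Zhu, Sundaram, Snoeyink and Mitchell~\cite{ZSSM}, who gave heuristics for the general case and exact methods for special classes of polygons.

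The closest hardness result is Eppstein's theorem~\cite{Epp} that counting the triangulations of a polygon with holes is $\numP$-complete. There the boundary of the polygon is part of the input, and it is used to keep the gadgets from seeing each other. Eppstein noted that the complexity of counting non-crossing structures on a bare point set, including simple polygons, was undetermined. When the permitted edges are specified in the input, even the existence of a non-crossing Hamiltonian cycle is NP-hard; see Tuggle and Snoeyink~\cite{TS}. Arenas, Schild and Subercaseaux~\cite{ASS} recently proved $\numP$-completeness for a different problem on point sets, namely counting the orders in which the points can be peeled from the convex hull. We know of no published hardness result for $\Polygons$.

Several of our tools have a history. Interpolation and Chinese remaindering have been used in counting reductions since the work of Valiant~\cite{Valiant}, and Dittmer and Pak~\cite{DP} used gadgets whose size depends on the prime. The proof of Lemma~\ref{lem:modp} combines a multivariate partial fraction expansion in the style of Le\u{\i}nartas~\cite{Lein} with the summation argument from the Chevalley--Warning theorem. The lemma can be viewed as an analogue in characteristic~$p$ of the residue formulas for vector partition functions~\cite{SV}. The problem in Section~\ref{sec:layout} is a close relative of the problem of finding a non-intersecting Eulerian circuit, which Bent and Manber~\cite{BM} proved to be NP-complete.

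\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$ and $[\bx^{\bn}]f$ for the coefficient of $x_1^{n_1}\cdots x_K^{n_K}$ in a power series~$f$. Rational numbers are represented in binary. Throughout, hardness for $\numP$ is with respect to polynomial-time Turing reductions. Our starting point is the following problem, which Hunt, Marathe, Radhakrishnan and Stearns~\cite{HMRS} proved to be $\numP$-hard.
\begin{description}
\item[Problem] $\XC$.
\item[Instance] A finite set of elements and a family of three-element subsets, such that the bipartite element--subset incidence graph is planar.
\item[Output] The number of subfamilies that contain every element exactly once.
\end{description}

We will also use a standard description of non-crossing paths in convex position. Suppose that points $1,\ldots,n$ lie in this order on a convex curve, and that $s<e$. The remaining points form two \emph{arcs} leading from~$s$ to~$e$ around the convex hull, one of which is $s+1,\ldots,e-1$.

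\begin{observation}
\label{obs:paths}
A path from $s$ to~$e$ through all $n$~points is non-crossing if and only if it visits the points of each arc in order. Hence there are $\binom{n-2}{e-s-1}$ such paths, and the total over all pairs $s<e$ is $n2^{n-3}$.
\end{observation}

Indeed, the first edge must be an edge of the convex hull, since otherwise it would separate two unvisited points. No later edge can cross such an edge, so the observation follows by deleting~$s$ and using induction.

\section{Counting trees in a two-page layout}
\label{sec:layout}

In this section we put a hard planar problem into a form in which all of the structure is attached to a line.

A partition of a linearly ordered set is \emph{non-crossing} if there are no $a<b<a'<b'$ with $a,a'$ in one part and $b,b'$ in another. A \emph{layout} consists of a linearly ordered set of \emph{ports} and two non-crossing partitions of it. The parts of the first partition are called \emph{classes}, and we picture them below the line. The parts of the second are pictured above the line, and each of them is either a \emph{band}, consisting of two ports, or a \emph{switch}, consisting of four consecutive ports. We require that the two ports immediately before each switch form a band, and likewise the two ports immediately after it.

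Given a set $U$ of switches, let $\Lambda(U)$ be the following bipartite multigraph. Its vertices are the classes, the bands and the members of~$U$. Each port that belongs to a band or to a member of~$U$ gives an edge from that band or switch to the class of the port.
\begin{description}
\item[Problem] $\Layout$.
\item[Instance] A layout.
\item[Output] The number of sets $U$ of switches for which $\Lambda(U)$ is a tree.
\end{description}

\begin{lemma}
\label{lem:layout}
$\Layout$ is $\numP$-hard.
\end{lemma}

\begin{proof}
Let $I$ be the incidence graph of an instance of $\XC$, drawn in the plane. The count is multiplicative over components, so we may assume that $I$ is connected and has at least one edge.

We first build a plane bipartite graph~$G$ whose vertices are \emph{nodes} and \emph{switches}. Start from~$I$, regarding the elements as nodes and the subsets as switches. Put a new node, called a \emph{root}, in each face, and join each switch to the root of one incident face. Now choose a spanning tree of the dual of~$I$. For each edge $\sigma x$ of~$I$ that is crossed by this tree, where $\sigma$ is a subset and $x$ an element, replace the edge by a path
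$$\sigma,\ y,\ \alpha,\ y',\ \beta,\ x.$$
Here $y$ and~$y'$ are new nodes and $\alpha$ and~$\beta$ are new switches. Join both $\alpha$ and~$\beta$ to the roots of the two faces beside the edge. Every switch of~$G$ now has degree four.

For a set $U$ of switches, let $G_U$ be the subgraph induced by $U$ and all of the nodes. We claim that $G_U$ is a tree if and only if every node other than a root has exactly one neighbour in~$U$. Either condition implies that $U$ contains exactly one switch from each pair $\alpha,\beta$. (If $G_U$ is a tree, then taking neither would isolate~$y'$, and taking both would create a cycle.) Given this, the roots and~$U$ induce a tree, and the claim follows. The conditions at $y$ and~$y'$ say that $\alpha\in U$ exactly when $\sigma\notin U$, and that $\beta\in U$ exactly when $\sigma\in U$. So the sets~$U$ for which $G_U$ is a tree are in bijection with the exact covers.

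Next, draw $G$ with straight edges and with distinct $x$-coordinates for its vertices, and take a horizontal line above the drawing. For each switch, push a thin vertical finger of the line downwards until it has just passed over that switch. The resulting curve has the switches on its upper side and the nodes on its lower side. The ports are the points at which edges cross the curve, in their order along it. The four edges at a switch give four consecutive ports at the tip of its finger. Every other portion of an edge inside a finger gives a band, and every component of the drawing on the lower side gives a class. Both partitions are non-crossing, and there are polynomially many ports. The graph $\Lambda(U)$ is obtained from $G_U$ by subdividing edges and attaching pendant paths, so one is a tree if and only if the other is.

Finally, insert two new ports immediately before each switch, and let them form a band. Put the one next to the switch into the class of its neighbour in the switch, and put the other into a class of its own. Do the same immediately after each switch. This only attaches further pendant paths to~$\Lambda(U)$.
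\end{proof}

\section{Typical polygonizations capture the trees of a layout}
\label{sec:typical}

Fix a layout, and let $h$ be the corresponding output of $\Layout$. We will construct a point set and a set $F$ of segments between its points. The main result of the section is Lemma~\ref{lem:typical}, which expresses the number of typical polygonizations in terms of~$h$.

\subsection{The frame}

For each class other than the class of the first port, introduce a \emph{cut}, with one end just before the first port of the class and the other just after its last port. We draw the cuts as arcs below the line. They do not cross, and they divide the lower half-plane into regions, each of which meets the ports of exactly one class.

The ports and the ends of the cuts are called \emph{sites}. Number them $1,\ldots,J$ from left to right, and let $N=4J+4$ and $\rho=16N$. The points $(i,0)$ with $i\in[N]$ divide the $x$-axis into \emph{chambers} $X_0,\ldots,X_N$, where $X_c$ lies between $c$ and $c+1$, and the first and last chambers are unbounded. A chamber is \emph{even} or \emph{odd} according to its index. Site~$j$ is assigned the even chamber $X_{4j}$ if it is a port, and the odd chamber $X_{4j+1}$ if it is an end of a cut.

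The set $F$ consists of segments $e_1,\ldots,e_N$, where $e_i$ crosses the axis at $(i,0)$. Unless it is specified below, $e_i$ is the vertical segment from $(i,-1)$ to $(i,1)$. A \emph{right guard} at~$i$ is the segment from $(i-\frac14,-1)$ to $(i+\frac14,1)$, and a \emph{left guard} at~$i$ is its mirror image in the line $x=i$. See Figure~\ref{fig:frame}.
\begin{itemize}
\item Consider a band whose chambers are $X_a$ and~$X_b$, with $a<b$, and let $d=b+1-a$. The segments $e_a$ and $e_{b+1}$ start at a common \emph{apex} $(a+d/2,\rho^d)$ and end on the line $y=-1$. We say that they form a \emph{tent} of height~$\rho^d$. We add a point $(a+d/2,\rho^d/2)$, called the \emph{companion} of the tent. The segment $e_{a+1}$ is a right guard and $e_b$ is a left guard.
\item For a cut we make the same construction, reflected in the $x$-axis.
\item Consider a switch whose chambers have right endpoints $a_1<a_2<a_3<a_4$. The segment $e_{a_i}$ starts at $u_i$ and ends on the line $y=-1$, where
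$$u_1=(a_1+\tfrac12,\rho),\quad u_2=(a_2,\rho),\quad u_3=(a_3,\rho),\quad u_4=(a_4,\rho^2).$$
\item The segment $e_1$ is a right guard and $e_N$ is a left guard. We add a point $w=((N+1)/2,\rho^N)$.
\end{itemize}
No segment is specified twice, because the chambers of different sites have no endpoint in common.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.8,line width=0.6pt]
\draw[gray,thin] (0.2,0)--(7.8,0);
\draw (0.625,-0.4)--(4,3.2)--(7.375,-0.4);
\draw (1.7,-0.4)--(2.3,0.4) (6.3,-0.4)--(5.7,0.4);
\draw[line width=2pt] (1.15,0)--(1.8,0) (6.2,0)--(6.85,0);
\draw[dashed] (1.15,0)--(4,2.4)--(6.85,0);
\draw[dashed] (1.8,0)--(2.3,0.4) (6.2,0)--(5.7,0.4);
\fill (4,3.2) circle (2pt) (4,2.4) circle (2pt);
\node at (4,0.4) {$\cdots$};
\begin{scope}[xshift=9.2cm]
\draw[gray,thin] (-0.4,0)--(7.4,0);
\foreach \i in {0,2,4,6} {
\draw (\i,-0.25)--(\i,0.25);
\draw[line width=2pt] (\i+0.15,0)--(\i+0.85,0);
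\draw[dashed] (\i,0.25)--(\i+0.15,0);
}
\draw (0.57,-0.25)--(2.2,0.7) (3,-0.25)--(3,0.7) (5,-0.25)--(5,0.7) (7,-0.25)--(7,4);
\draw[dashed] (2.2,0.7)--(2.85,0) (3,0.7)--(4.85,0) (5,0.7)--(6.85,0) (7,4)--(0.85,0);
\fill (2.2,0.7) circle (2pt) (3,0.7) circle (2pt) (5,0.7) circle (2pt) (7,4) circle (2pt);
\node[right] at (2.15,0.8) {\tiny $u_1$};
\node[right] at (3,0.9) {\tiny $u_2$};
\node[right] at (5,0.9) {\tiny $u_3$};
\node[right] at (7,4) {\tiny $u_4$};
\end{scope}
\end{tikzpicture}
\caption{A tent with its companion and guards, and a switch that is on (not to scale). Segments of~$F$ are solid, the chambers of the sites are thick, and the edges that serve these chambers are dashed.}
\label{fig:frame}
\end{figure}

The \emph{frame points} are the endpoints of the segments in~$F$, the companions and~$w$. There are $2N+1$ of them. An endpoint on the line $y=1$ or $y=-1$ is called a \emph{short tip}. The \emph{spare degree} of a frame point is $2$ minus the number of segments of~$F$ that end there. The total spare degree is $N+2$ above the axis and $N$ below it.

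We record two properties of the frame.
\begin{enumerate}[(G1)]
\item Each $e_i$ crosses the whole strip $|y|\leq1$, and within this strip it stays within $\frac14$ of the line $x=i$.
\item In a tent of height~$H$, every frame point other than the apex and the companion is within $H/\rho$ of the axis. A segment from the apex or the companion to the base of the tent has $|dx/dy|\leq N/H$, so it moves horizontally by at most $\frac1{16}$ while it is within $H/\rho$ of the axis. The same holds for segments from~$w$ to the interval $[0,N+1]$ of the axis, with $H=\rho^N$ and with respect to all other frame points above the axis.
\end{enumerate}
In particular, the segments of~$F$ do not cross.

We now move the frame points slightly, so that no three are collinear, and so that the line of~$e_i$ is the only line through two frame points that contains the point $c_i$ at which $e_i$ crosses the axis. Each of the polynomially many coincidences to be avoided is the vanishing of a non-zero polynomial of bounded degree in the coordinates. So the coordinates can be fixed one at a time, each from a fine grid with polynomially many values. The crossings and non-crossings that we use below all hold strictly, and the coordinates have polynomially many bits, so a displacement of $2^{-\mathrm{poly}(N)}$ does not affect them. We will check them using the original coordinates.

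\subsection{The stations}

Choose $\delta\in(0,\frac1{100})$ so that the interval of the axis with centre~$c_i$ and radius~$\delta$ meets no line through two frame points, apart from the line of~$e_i$. The arc of the parabola $y=\varepsilon x^2$ above this interval is \emph{station}~$i$. The parts of the station whose horizontal distance from~$c_i$ is at least $\delta/2$ are its two \emph{pieces}. We take $\varepsilon>0$ small enough to ensure the following.
\begin{enumerate}[(S1)]
\item Station~$i$ meets no line through two frame points, apart from the line of~$e_i$. Each piece lies on the same side of every such line as its projection to the axis.
\item Every line through two points of the stations separates the frame points in the same way as the axis does.
\end{enumerate}
Suitable $\delta$ and~$\varepsilon$ with polynomially many bits can be computed in polynomial time.

Number the pieces $1,\ldots,K$ from left to right, where $K=2N$. For a vector $\bn$ of integers $n_a\geq2$, let $P(\bn)$ consist of the frame points together with $n_a$ \emph{curve points} in piece~$a$, for each~$a$, with equally spaced $x$-coordinates. This set is in general position. We say that a piece, or a curve point, belongs to the chamber beneath it. Thus $X_0$ and~$X_N$ have one piece each, and the other chambers have two.

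By (S1) and (S2), the orientation of any triple of points of $P(\bn)$ is determined by the frame points in the triple, and by the pieces and the left-to-right order of its curve points. When comparing two edges that each have a frame point as an endpoint, we may therefore imagine that the curve points lie on the axis, arbitrarily close to the points~$c_i$. An edge between two curve points is called a \emph{chord}, and it \emph{covers} the curve points strictly between its ends. An edge from a frame point~$q$ to a curve point~$s$ crosses a chord if and only if $q$ is above the axis and the chord covers~$s$.

\subsection{Polygonizations that contain $F$}

Consider a polygonization of $P(\bn)$ that contains~$F$. A chord between different chambers would cross a segment of~$F$. So each of the $N+1$ chambers sends at least two edges to frame points. The total spare degree is $2N+2$. It follows that the points of each chamber form a single path, and that $F$ contains all the edges between frame points. We call the frame points adjacent to the two ends of this path the \emph{servers} of the chamber.

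If a server is above the axis, then its end of the path is not covered by any chord. The rest of the path then lies entirely on one side of that end, so the end is the leftmost or the rightmost point of the chamber. By Observation~\ref{obs:paths}, a chamber with both servers above the axis is traversed in left-to-right order.

We say that a polygonization of $P(\bn)$ is \emph{typical} if it contains~$F$ and every even chamber has both of its servers above the axis.

\begin{lemma}
\label{lem:typical}
If every odd chamber contains $n$ curve points, then $P(\bn)$ has exactly $h\,(n2^{n-3})^{N/2}$ typical polygonizations.
\end{lemma}

\begin{proof}
We first determine the servers in a typical polygonization. The even chambers use all of the spare degree above the axis, so the odd chambers are served from below.

Let $u$ be a short tip of~$e_i$. By (G1), the segments $e_{i-1}$ and $e_{i+1}$ prevent it from serving any chamber other than $X_{i-1}$ and~$X_i$. Exactly one of these has the right parity, so $u$ serves that one. Moreover, $u$ is joined to the end of the path that is nearer to~$e_i$. Otherwise, the edge from the nearer end to its server would start inside the triangle formed by $u$, $c_i$ and the farther end, and it could not leave this triangle without a crossing.

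The chambers that still need a server are $X_0$, $X_N$ and the chambers of the sites, and each needs exactly one. In the $i$th chamber of a switch, the remaining end is the rightmost point, which we call~$z_i$. It lies just to the left of~$e_{a_i}$.

The two bands beside a switch give tents that are higher than $\rho^2$. Hence $u_1,\ldots,u_4$ can be joined only to $z_1,\ldots,z_4$. Since each $e_{a_i}$ reaches height~$\rho$, the point $u_i$ with $i\leq3$ can be joined only to $z_i$ or~$z_{i+1}$. An edge from $u_4$ to $z_2$ or~$z_3$ would cross the vertical segment $e_{a_2}$ or~$e_{a_3}$. So there are two possibilities. Either the switch is \emph{off}, and each $u_i$ is joined to~$z_i$, or it is \emph{on}, and each $u_i$ is joined to $z_{i+1}$, where $z_5=z_1$.

A companion can reach only chambers that lie in its own tent and in no smaller tent on the same side of the axis. The only ones that still need a server are the two chambers at the feet of its tent, so it serves these. Finally, $w$ serves $X_0$ and~$X_N$. The servers are thus determined by the set $U$ of switches that are on.

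Conversely, choose any set~$U$, and choose any non-crossing path through each odd chamber. Traverse the even chambers in order, and join the ends of the paths to the servers just described. We check that there is no crossing.

The edge from a short tip stays in the strip $|y|\leq1$, between the two segments that bound its chamber. If two short tips serve the same chamber, then their edges reach it in the correct order. An edge from a companion stays inside its tent. By (G2) it passes clear of everything in the tent, except possibly for the adjacent guard and the edge from that guard's tip. Both of these lean towards the middle of the tent with $|dx/dy|\geq\frac14$, and the edge from the companion starts on their outer side and has $|dx/dy|<\frac14$. So it misses them too. The same argument applies to~$w$.

In a switch that is off, the edge $u_iz_i$ runs alongside~$e_{a_i}$. In a switch that is on, the edge $u_iz_{i+1}$ with $i\leq3$ lies between $e_{a_i}$ and $e_{a_{i+1}}$. It is within $N/\rho=\frac1{16}$ of~$z_{i+1}$ horizontally while its height is at most~$1$, so it passes above the short tips and their edges. The edge $u_4z_1$ has $|dx/dy|\leq N/\rho^2<1/(2\rho)$, so it stays to the left of~$e_{a_1}$ up to height~$\rho$, and after that it is above the rest of the switch. Lastly, no chord is crossed, since the ends served from above are not covered.

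We have obtained a non-crossing union of cycles through all the points, and it remains to decide when there is only one cycle. Away from the sites, the connections follow the cyclic sequence $X_0,e_1,X_1,\ldots,e_N,X_N,w$. At each site, one link of this sequence is missing, which leaves a left loose end and a right loose end. At a site of a switch that is off, these two are joined to each other. For a band, a cut or a switch in~$U$, the right loose end of each of its sites is joined to the left loose end of its next site, in cyclic order.

The boundary of the following plane region~$B$ is connected up by exactly the same rule. Take a large half-disc below the line of the layout, remove a thin strip along each cut, and attach a thin disc above the line for each band and for each switch in~$U$, meeting the line at its ports. The region~$B$ consists of one disc for each vertex of $\Lambda(U)$, and these are glued along one interval for each edge. So its boundary is a single curve if and only if $\Lambda(U)$ is a tree. There are $h$ such sets~$U$, and there are $n2^{n-3}$ paths in each of the $N/2$ odd chambers.
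\end{proof}

\section{The growth rates of the other polygonizations}
\label{sec:rates}

For $S\subseteq F$, let $Z_S(\bn)$ be the number of polygonizations of $P(\bn)$ whose edges in~$F$ are exactly those of~$S$. We start with the property that makes the stations useful.

\begin{lemma}
\label{lem:slide}
If $e_i\notin S$, then $Z_S(\bn)$ is unchanged when points are transferred from one piece of station~$i$ to the other.
\end{lemma}

\begin{proof}
Slide the points continuously along the station, keeping them in order. A cycle can gain or lose a crossing only at a moment when one of its vertices lies on an edge that is not incident to it. By (S1) and (S2), the only collinear triples that occur consist of a curve point lying between the two endpoints of~$e_i$. These do not affect cycles that avoid~$e_i$.
\end{proof}

\subsection{Generating functions}

Let $D=60N$. By a \emph{basic fraction} we mean a power series in $x_1,\ldots,x_K$ of the form
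$$\frac{\bx^{\bc}}{\ell_1\cdots\ell_r},$$
where $r\leq D$, the monomial $\bx^{\bc}$ has degree at most~$D$, and each $\ell_i$ is either $1-x_a$ or $1-x_a-x_b$ for some $a$ and~$b$. We allow $a=b$. A power series~$f$ \emph{represents} a function of~$\bn$ if the function equals $[\bx^{\bn}]f$ whenever all $n_a\geq2$. Linear combinations are finite and have coefficients in $\mathbb{Z}[\frac12]$. The reduction will not need to compute any of the combinations below.

\begin{lemma}
\label{lem:gf}
For every $S\subseteq F$, the function $Z_S$ is represented by a linear combination of basic fractions.
\end{lemma}

\begin{proof}
Let $k=2N+1$, and consider a polygonization counted by $Z_S(\bn)$ for some~$\bn$. Deleting the frame points leaves at most $k$ paths of curve points. These paths form a non-crossing partition of the curve points, so as we move along the parabola we change from one path to another at most $2k-2$ times.

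Call a curve point \emph{special} if it is an end of its path, or if it is the first or last point of its piece, or if a point next to it on the parabola belongs to another path. There are at most $2k+2K+4k\leq20N$ special points. The \emph{skeleton} of the polygonization records the cyclic sequence in which it visits the frame points and the special points, together with the pieces and the left-to-right order of the special points. Only finitely many skeletons occur as $\bn$ varies. A \emph{gap} is the stretch of the parabola between two consecutive special points that belong to the same piece and the same path. Every non-special curve point lies in a gap and belongs to the corresponding path.

Direct each path away from its left end. By Observation~\ref{obs:paths}, applied to the points of that path alone, it works through two arcs in order. Consider a \emph{section} of the path from one special point to the next special point that it visits. On each arc, the non-special points of the section lie between the last special point already visited on that arc (or the start of the path) and the following one. So they lie in at most two gaps, which are determined by the skeleton. The section is therefore described by a word, with one letter for each of these gaps. The skeleton and the words determine both $\bn$ and the polygonization.

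Conversely, fix a skeleton that occurs, and choose the words arbitrarily. We obtain a cycle through all the points of some $P(\bn)$, with the same skeleton. No two chords cross, by Observation~\ref{obs:paths} and because different paths are not interleaved. No two edges incident to frame points cross, because this depends only on the skeleton. Whether a chord crosses an edge incident to a frame point depends only on the special points or gaps in which the ends of the chord lie, and a chord within a single gap crosses nothing. So we get a polygonization if and only if each word is admissible, where admissibility depends only on the skeleton, the section, the first and last letters of the word (if it is non-empty), and whether both letters occur.

Give each letter the weight $x_a$, where $a$ is the piece containing its gap. If the two letters have weights $x$ and~$y$, then the generating function of the admissible words is a sum of terms from the list
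$$1,\qquad \frac{x}{1-x},\qquad \frac{xy}{1-x-y},\qquad \frac{x^2}{1-x-y}-\frac{x^2}{1-x},$$
and from the same list with $x$ and~$y$ exchanged. Multiply these generating functions over the at most $20N$ sections, and multiply by one variable for each special point. The result is a linear combination of basic fractions, and we sum it over all skeletons.
\end{proof}

For $S=F$ we need a little more information.

\begin{lemma}
\label{lem:atypical}
The number of polygonizations of $P(\bn)$ that contain~$F$ but are not typical is represented by a linear combination of basic fractions with the following property. For each fraction, there is a piece~$a$ of an even chamber such that $1-x_a$ is not one of the factors in the denominator.
\end{lemma}

\begin{proof}
Group these polygonizations by recording, for the left end and the right end of the path in each chamber, its server and its piece. Within a group, the paths in different chambers can be chosen independently. The only restriction, apart from the pieces of the ends, is that an end served from above must be the leftmost or rightmost point, as appropriate. So the size of the group is a product with one factor for each chamber.

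Consider a chamber whose pieces have sizes $n'$ and~$n''$ and variables $x$ and~$y$, and let $n=n'+n''$. Define
$$B_1(a,b)=\sum_{j=0}^{a}\binom{a+b}{j}\quad\text{and}\quad B_2(a,b)=\sum_{j=0}^{a}(a+1-j)\binom{a+b}{j}.$$
Both satisfy $B_r(a,b)=B_r(a-1,b)+B_r(a,b-1)$ for $a,b\geq1$. Using the values $B_r(0,b)=1$, $B_1(a,0)=2^a$ and $B_2(a,0)=(a+2)2^{a-1}$, we obtain
\begin{equation}
\label{eq:B}
\sum_{a,b\geq0}B_r(a,b)\,x^ay^b=\frac{(1-x)^r}{(1-2x)^r(1-x-y)}\qquad(r=1,2).
\end{equation}
Observation~\ref{obs:paths} gives the factor for the chamber in each case.
\begin{itemize}
\item If both ends are served from above, the factor is~$1$.
\item If only the left end is served from above, the factor is $B_1(n'-2,n'')$ or $2^{n-2}-B_1(n'-2,n'')$, according to the piece of the right end. The case in which only the right end is served from above is symmetric.
\item If both ends are served from below, the factor is $B_2(n'-2,n'')$, or $B_2(n''-2,n')$, or $n2^{n-3}$ minus the sum of these two.
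\end{itemize}
For $X_0$ and~$X_N$, which have one piece, the three cases give $1$, $2^{n-2}$ and $n2^{n-3}$.

By~(\ref{eq:B}), each factor is represented by a linear combination of fractions with numerator and denominator of degree at most~$4$. Except in the first case, the denominators involve only $1-2x$, $1-2y$ and $1-x-y$. Since the polygonizations are not typical, some even chamber is not in the first case. Different chambers use different variables, so the product has the required form.
\end{proof}

\subsection{Coefficients just below a prime}

The next lemma is the reason for working modulo~$p$.

\begin{lemma}
\label{lem:modp}
Let $f$ be a basic fraction and let $p>D$ be an odd prime. There are polynomials $Q_A$ over~$\Fp$ of total degree at most~$D$, one for each $A\subseteq[K]$, such that
$$[x_1^{p-\tau_1}\cdots x_K^{p-\tau_K}]\,f\equiv\sum_{A\subseteq[K]}Q_A(\btau)\prod_{a\in A}2^{-\tau_a}\pmod p$$
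for all integer vectors $\btau$ with $\tau_a>D$ for every~$a$ and $D+\sum_a\tau_a<p$. Moreover, $Q_A=0$ unless the denominator of~$f$ contains the factor $1-x_a$ for every $a\notin A$.
\end{lemma}

\begin{proof}
We work over~$\Fp$. The first step is to reduce to the case in which the distinct factors of the denominator have linearly independent linear parts. If they do not, then there is a relation $\sum_i\gamma_i\ell_i=\gamma$ among some of these factors, with constants $\gamma_i\neq0$ and~$\gamma$. If $\gamma\neq0$, we multiply $f$ by $1=\sum_i\gamma_i\ell_i/\gamma$, and each resulting term has one factor fewer. If $\gamma=0$, let $\ell_j$ be the last factor of the relation in some fixed ordering of all possible factors, and multiply $f$ by $1=-\sum_{i\neq j}\gamma_i\ell_i/(\gamma_j\ell_j)$. In each resulting term, one factor is replaced by a later one. This process terminates, it does not change the monomial in the numerator, and it introduces no new kind of factor. So we may assume that
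$$f=\frac{\bx^{\bc}}{\ell_1^{m_1}\cdots\ell_s^{m_s}},$$
where the linear parts of $\ell_1,\ldots,\ell_s$ are independent, each $m_i\geq1$, and $\sum_im_i\leq D$.

We have $\ell_i^p\equiv1$ modulo $x_1^p,\ldots,x_K^p$, and all of the exponents $p-\tau_a$ are less than~$p$. So the coefficient that we want is the coefficient of $(x_1\cdots x_K)^{p-1}$ in the polynomial
$$g=\prod_{a=1}^Kx_a^{c_a+\tau_a-1}\prod_{i=1}^s\ell_i^{\,p-m_i}.$$
The degree of~$g$ is less than $(s+1)(p-1)$. If $s<K$, then the coefficient is~$0$.

Suppose that $s=K$. The sum of $x^m$ over $x\in\Fp$ is $-1$ if $m$ is a positive multiple of $p-1$, and is $0$ otherwise. So, for any polynomial of degree less than $(K+1)(p-1)$, the coefficient of $(x_1\cdots x_K)^{p-1}$ is $(-1)^K$ times the sum of its values over~$\Fp^K$. This sum is unchanged by an invertible affine substitution. We take $y_i=\ell_i(\bx)$ as the new variables. Then $x_a=v_a+\mu_a(\mathbf y)$, where $\mathbf v$ is the unique common zero of the~$\ell_i$ and each $\mu_a$ is a linear form. The coefficient that we want is therefore
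\begin{equation}
\label{eq:residue}
[y_1^{m_1-1}\cdots y_K^{m_K-1}]\ \prod_{a=1}^K\big(v_a+\mu_a(\mathbf y)\big)^{c_a+\tau_a-1}.
\end{equation}

The monomial extracted in~(\ref{eq:residue}) has degree less than~$D$. If some $v_a=0$, then (\ref{eq:residue}) vanishes, because $c_a+\tau_a-1\geq D$. Otherwise, the binomial theorem shows that (\ref{eq:residue}) is $\prod_av_a^{\tau_a}$ times a polynomial in~$\btau$ of degree at most~$D$.

It remains to identify $\mathbf v$ when it has no zero coordinate. If $1-x_a$ is one of the~$\ell_i$, then $v_a=1$, and $x_a$ appears in no other~$\ell_i$, since $1-x_a-x_b$ would force $v_b=0$. The other equations are all satisfied by setting the other variables to~$\frac12$. By uniqueness, this is~$\mathbf v$. Taking $A=\{a\mid v_a=\frac12\}$ gives both assertions.
\end{proof}

\section{Intractability of counting polygonizations}
\label{sec:main}

We now combine the results of the previous three sections.

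\begin{theorem}
\label{thm:main}
$\Polygons$ is $\numP$-complete.
\end{theorem}

\begin{proof}
The problem is in $\numP$, since we can check in polynomial time whether a set of edges is a polygonization. By Lemma~\ref{lem:layout}, it suffices to compute the output~$h$ of $\Layout$ using an oracle for $\Polygons$.

Given a layout, construct the frame and the stations as in Section~\ref{sec:typical}. Let
$$R=2N(D+1)+N/2\quad\text{and}\quad T=R+D+1.$$
Call a prime~$p$ \emph{good} if $p>3NT$ and $p$ does not divide $2^i-1$ for any $i\in[2N]$. Fix a good prime. For $t\in\{0,\ldots,R\}$, let $\bn(t)$ give $p-T+t$ points to each piece of an odd chamber and $p-T-t$ points to each piece of an even chamber. Each station has one piece of each kind, so increasing~$t$ transfers points across every segment of~$F$. We use the oracle to compute
$$\phi(t)=Z\big(P(\bn(t))\big)=\sum_{S\subseteq F}Z_S(\bn(t)).$$

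First consider a set $S\neq F$. By Lemma~\ref{lem:slide}, we can evaluate $Z_S(\bn(t))$ with $p-T$ points in each piece of every station~$i$ for which $e_i\notin S$. Piece~$a$ then has $p-\tau_a$ points, where $\tau_a=T-\sigma_at$. Here $\sigma_a=1$ for $|S|$ of the pieces, $\sigma_a=-1$ for another $|S|$ of them, and $\sigma_a=0$ for the rest. We have $\tau_a>D$ and $\sum_a\tau_a=2NT$, so Lemmas \ref{lem:gf} and~\ref{lem:modp} apply. They show that $Z_S(\bn(t))$ is congruent modulo~$p$ to a sum of terms $2^{jt}Q(t)$, where $Q$ is a polynomial of degree at most~$D$ and $j=\sum_{a\in A}\sigma_a$ for some~$A$. In every term, $|j|\leq|S|<N$.

Next consider the polygonizations that contain~$F$ but are not typical. Now $\sigma_a=1$ for the $N$ pieces of the odd chambers and $\sigma_a=-1$ for the $N$ pieces of the even chambers. By Lemmas \ref{lem:atypical} and~\ref{lem:modp}, we get terms of the same form, and every set~$A$ that contributes contains a piece of an even chamber. So $-N\leq j<N$ in every term.

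Finally, the typical polygonizations are counted by Lemma~\ref{lem:typical}, with $n=2(p-T+t)$. Adding the three contributions, we find that
\begin{equation}
\label{eq:rates}
\phi(t)\equiv h\,2^{N(p-T-1)}\,2^{Nt}(t-T)^{N/2}+\sum_{j=-N}^{N-1}2^{jt}Q_j(t)\pmod p
\end{equation}
for $0\leq t\leq R$, where each $Q_j$ is a polynomial of degree at most~$D$. Thus only the typical polygonizations achieve the rate~$2^{Nt}$.

Let $E$ be the shift operator, $(E\phi)(t)=\phi(t+1)$, and consider the following operator over~$\Fp$:
$$\Delta=(E-2^N)^{N/2}\prod_{j=-N}^{N-1}(E-2^j)^{D+1}.$$
It has order~$R$, so $(\Delta\phi)(0)$ can be computed from the answers of the oracle. For any polynomial~$Q$, the operator $E-\lambda$ maps $\lambda^tQ(t)$ to $\lambda^{t+1}(Q(t+1)-Q(t))$. Hence $\Delta$ annihilates the sum in~(\ref{eq:rates}), and
$$(\Delta\phi)(0)\equiv h\,2^{N(p-T-1)}\,2^{N^2/2}\,(N/2)!\prod_{j=-N}^{N-1}(2^N-2^j)^{D+1}\pmod p.$$
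Since $p$ is good, the multiplier of~$h$ is non-zero modulo~$p$. We have therefore computed $h$ modulo~$p$.

The product of the numbers $2^i-1$ with $i\in[2N]$ is less than $2^{N(2N+1)}$, so it has at most $N(2N+1)$ prime divisors. Among the first $N(2N+2)$ primes exceeding $3NT$ there are therefore at least $N$ good ones, and they are bounded by a polynomial in~$N$. There are fewer than $N$ switches, so $h<2^N$, and the Chinese remainder theorem recovers~$h$ from its residues. We have made polynomially many oracle calls, each on a set in general position with polynomially many points, whose coordinates have polynomially many bits.
\end{proof}

\end{document}
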